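\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main_theorem}{Surfaces in Random Groups~\ref{theorem:main}}
\newtheorem*{gromov_question}{Gromov's Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{model}{Definition (Density model)}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\W{\mathcal W}

\title{Shuffled relators and surface subgroups of random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random group has pairs of relators that are anagrams of each other and glue up to
quasiconvex surfaces. This gives a short proof of a theorem of Calegari and Walker.
\end{abstract}

\maketitle

\section{Introduction}

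The background to this paper is a well-known problem.

\begin{gromov_question}
Must a one-ended hyperbolic group have a subgroup isomorphic to the fundamental group of a
closed surface of genus at least $2$?
\end{gromov_question}

Kahn--Markovic \cite{Kahn_Markovic} showed that the answer is yes for closed hyperbolic
3-manifold groups, and Calegari--Walker \cite{Calegari_Walker} showed that it is yes for
random groups. We give a new and much shorter proof of the second result. It rests on three
observations:
\begin{enumerate}
\item two words made of the same blocks, in suitably related orders, glue up to a surface;
\item if the blocks have logarithmic length, there are so many orders to choose from that such
pairs occur among the relators at \emph{every} positive density; and
\item because the blocks are all different, it is easy to check that the surface is
quasiconvex.
\end{enumerate}

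We work in the density model of Gromov \cite{Gromov}, \S~9; see \cite{Ollivier_invitation}
for a survey.

\begin{model}
Fix $k\ge 2$ and $0<D<1$, and write $\mu:=2k-1$. A \emph{random group} at density $D$ and
length $n$ is
$$G:=\langle x_1,\dots,x_k \mid r_1,\dots,r_\ell\rangle, \qquad \ell=\lfloor \mu^{Dn}\rfloor,$$
where the $r_i$ are independent, uniformly distributed, cyclically reduced words of length $n$.
\end{model}

For $D>1/2$ such a group almost always has order at most $2$, so the range of interest is
$D<1/2$. There we prove the following.

\begin{main_theorem}
Fix $k\ge 2$ and $0<D<1/2$. There is $c>0$ so that, with probability $1-O(e^{-cn})$, a random
group at density $D$ and length $n$ is hyperbolic and contains at least $e^{cn}$ pairwise
nonconjugate quasiconvex subgroups, each isomorphic to the fundamental group of a closed
orientable surface of genus between $2$ and $n/(2\log_\mu n)$. The classes of these surfaces
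in $H_2(G;\Z)$ are linearly independent.
\end{main_theorem}

This contains the main theorem of Calegari--Walker (\cite{Calegari_Walker}, Thm.~6.4.1),
which has $e^{n^c}$ in place of $e^{cn}$, and genus $O(n)$. It also gives the upper bound in
their conjecture (\cite{Calegari_Walker}, Rmk.~6.4.4) that the least genus is of order
$n/\log n$.

The proof in \cite{Calegari_Walker} builds a surface from copies of a single \emph{typical}
relator. Most of the work goes into the Thin Fatgraph Theorem, which pairs off all the
letters of a pseudorandom word along a trivalent graph with long edges. A further device, the
bead decomposition, controls the dependence between this graph and the relator. The method was
developed further by Calegari--Wilton \cite{Calegari_Wilton}, Calegari \cite{Calegari} and
Frost \cite{Frost}; we know of no other proof of the theorem.

We need neither ingredient, because we \emph{choose} our relators. As Gromov observed, a set of
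$\mu^{(1-\eta)n}$ cyclically reduced words is very likely to contain a relator as soon as
$\eta<D$. So it is enough to write down a large family of words that bound surfaces by design.
Take a word $r$ made of $m\approx n/\log_\mu n$ distinct blocks. The blocks can be reordered in
$m!\approx\mu^n$ ways, and each reordering $r'$ is glued to $r$, block by block, to give a closed
surface. Asking that every vertex of this surface have valence $2p$, for a large odd constant $p$,
still leaves more than $\mu^{(1-2/p)n}$ choices of $r'$. One of them will be a relator.

\medskip

We end the introduction with two remarks.

First, on sources. The way we certify a surface follows \cite{Calegari_Walker}, \S~6: use a
folded spine with few paths, push a shortcut across the faces of the surface, and count degrees
of freedom in what is left. The count itself (Lemma~\ref{lemma:matching}) is the standard one of
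Gromov \cite{Gromov} and Ollivier \cite{Ollivier_sharp}; versions with prescribed paths appear
in Odrzyg\'o\'zd\'z \cite{Odrzygozdz} and Tsai \cite{Tsai}. The trick with odd cycles in
Lemma~\ref{lemma:many_shuffles} is a form of Chapuy's gluing operation for one-face maps
\cite{Chapuy}, and the use of long powers of a generator as markers is familiar from
Rips \cite{Rips}. What is new is the construction of \S~\ref{section:shuffles}. Apart from
the standard facts in \S~\ref{section:background}, all of which are deterministic, everything is
proved below.

Second, on scope. The theorem concerns the density model, where $D>0$ by definition, and our
proof uses this. Calegari--Walker also prove a separate theorem for random groups with one
relator, or a fixed number of them. Our method does not recover that result.

\section{Background}\label{section:background}

This section fixes terminology and states the results that we quote.

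\subsection{Graphs and diagrams}

Consider a graph whose edges are oriented and labeled by generators, so that every edge path
reads a word. Following Stallings \cite{Stallings}, the graph is \emph{folded} if no letter
$x_i^{\pm1}$ can be read in two ways from the same vertex. In a folded graph a path is
\emph{reduced} (has no backtracks) exactly when its label is reduced, and two paths with the same
label that agree at one moment agree throughout.

Fix a finite presentation whose relators are cyclically reduced of length $n$. Relators with
different indices are regarded as different. A \emph{diagram} $\Delta$ is a planar, contractible
van Kampen diagram; it has $|\Delta|$ faces and boundary length $|\partial\Delta|$. It is a
\emph{disk diagram} if it is homeomorphic to a disk. It is \emph{reduced} if no edge occupies the
same position in the same relator on both of its sides. The \emph{area} of a word that is trivial
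in the group is the least number of faces in a diagram that it bounds. Area is unchanged by free
reduction, and a diagram of least area is reduced. If there is no reduced spherical diagram,
the presentation complex is aspherical \cite{Gersten}.

A disk diagram has no vertex of valence $1$. Mark one or two boundary vertices, and cut the
1-skeleton at these and at all vertices of valence at least $3$. We call the pieces \emph{arcs}.
By Euler's formula there are at most $3|\Delta|$ arcs.

\subsection{From local to global}

We use two local-to-global principles of Gromov.

\begin{theorem}[Isoperimetry; \cite{Ollivier_invitation}, Thm.~60 and Prop.~15]
\label{theorem:local_global}
For each $\epsilon>0$ there are constants $K_0$ and $C\ge 1$, independent of $n$, with the following
property. Suppose that in a presentation as above every reduced disk diagram with at most $K_0$
faces satisfies $|\partial\Delta|\ge 2\epsilon n|\Delta|$. Then every reduced diagram satisfies
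$|\partial\Delta|\ge \epsilon n|\Delta|$, and the Cayley graph is $Cn$-hyperbolic.
\end{theorem}

See also \cite{Ollivier_small}, and \cite{Tsai}, \S~2.4 for this formulation.

\begin{theorem}[Local geodesics; \cite{Bridson_Haefliger}, III.H.1.13]
\label{theorem:local_geodesic}
In a $\delta$-hyperbolic geodesic space with $\delta>0$, a path whose subpaths of length at most
$9\delta$ are geodesics is a $(13/5,2\delta)$-quasigeodesic.
\end{theorem}

\section{Shuffles}\label{section:shuffles}

In this section we construct the surfaces; no probability is involved. Let $a$ and $b$ be two
of the generators, and fix an odd integer $p\ge 3$. We assume that $n$ is large, and implied
constants may depend on $k$ and $p$.

\subsection{Block words}

Put
$$\lambda:=\Big\lceil \frac{p}{p-1}\,(\log_\mu n+3)\Big\rceil .$$
A \emph{name} is a reduced word of length $\lambda$ that begins and ends with the letter $b$
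and contains neither $a^p$ nor $a^{-p}$.

There are at least $n$ names. To see this, start with $b$ and fill positions
$2,\dots,\lambda-2$ in turn, keeping the word reduced. At multiples of $p$ write $b$ or $b^{-1}$,
and elsewhere write any of the $\mu$ available letters. Finish with $ab$ if the last letter
written was $b^{-1}$, and with $bb$ otherwise. This produces at least
$\mu^{\lambda-3-\lambda/p}\ge n$ names.

Now put
$$L:=\lambda+3p+1,\qquad q:=\lfloor n/(pL)\rfloor,\qquad m:=pq .$$
We identify $\{1,\dots,m\}$ with $\Z/m\Z$. For $i\in\Z/m\Z$ let $\nu_i$ be the element of
$\{p+1,\dots,2p\}$ congruent to $i$ mod $p$.

\begin{definition}
Choose distinct names $u_1,\dots,u_m$. Let $\bar u_i:=u_i$ for $i<m$, and let
$\bar u_m:=u_m b^{\,n-mL}$. The words
$$w_i:=a^{\nu_i}\,\bar u_i\,a^{\nu_i}$$
are called \emph{blocks}, and $r:=w_1w_2\cdots w_m$ is a \emph{block word}.
\end{definition}

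The average of $2\nu_i$ is $3p+1$, so $r$ has length exactly $n$; this is the only purpose of the
padding in $\bar u_m$. Every block has length $O(\log n)$, and any product of blocks is
cyclically reduced. No $w_i$ is a prefix of another, so different orderings of the blocks give
different words.

\subsection{Counting shuffles}

A \emph{transversal} is a subset of $\Z/m\Z$ with exactly one element in each residue class
mod $p$.

\begin{definition}\label{definition:shuffle}
Let $\pi$ be a permutation of $\Z/m\Z$ such that every cycle of $\pi$ is a transversal, and such that
$\tau(i):=\pi(i)+1$ is an $m$-cycle. Then
$$r':=w_1\,w_{\tau(1)}\,w_{\tau^2(1)}\cdots w_{\tau^{m-1}(1)}$$
is a \emph{shuffle} of the block word $r=w_1\cdots w_m$.
\end{definition}

\begin{example}
The smallest instance of the combinatorics is $m=p=3$ and $\pi=(1\,2\,3)$. Then $r=w_1w_2w_3$ and
$r'=w_1w_3w_2$. Two triangles with these labels glue up to a torus, with a single vertex of
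valence $2p=6$.
\end{example}

\begin{lemma}[Many shuffles]\label{lemma:many_shuffles}
There are at least $\mu^{(1-2/p)n}$ block words, and each has at least $\mu^{(1-2/p)n}$ shuffles.
\end{lemma}
\begin{proof}
Let $\rho$ be any $m$-cycle and let $B$ be a set of $p$ points, listed as $y_1,\dots,y_p$ in the
cyclic order in which $\rho$ visits them. Let $\kappa:=(y_1\,y_2\cdots y_p)$. We claim that
$\rho\circ\kappa$ is again an $m$-cycle. It sends $y_j$ to $\rho(y_{j+1})$, and then agrees with
$\rho$ until the orbit returns to $B$, at $y_{j+2}$. Since $p$ is odd, $B$ lies in a single orbit.
Since $\rho\circ\kappa$ agrees with $\rho$ outside $B$, every orbit meets $B$. This proves the
claim.

Take any partition of $\Z/m\Z$ into transversals. Start with the $m$-cycle $i\mapsto i+1$, and
apply the claim to each of the $q$ parts in turn. The product $\pi$ of the resulting $p$-cycles
satisfies Definition~\ref{definition:shuffle}, and its cycles are the given parts. There are
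$(q!)^{p-1}$ such partitions, so each block word has at least this many shuffles. The number of
block words is at least $m!\ge (q!)^{p-1}$.

Finally, $m\sim n/\lambda\sim (1-1/p)\,n/\log_\mu n$ and $\log q\sim\log n$, so
$$\log_\mu\big((q!)^{p-1}\big)\sim (1-1/p)\,m\log_\mu n\sim(1-1/p)^2\,n,$$
and $(1-1/p)^2>1-2/p$.
\end{proof}

\subsection{The spine}\label{subsection:spine}

Let $r'$ be a shuffle of $r$, with permutations $\pi$ and $\tau$. We build a labeled graph $Y$,
the \emph{spine}, from two kinds of segment.
\begin{enumerate}
\item For each cycle $B$ of $\pi$ take a \emph{hub}: a segment labeled $a^{4p}$, with vertices
numbered $-2p,\dots,2p$ in order. For $i\in B$ we call this the hub of $i$.
\item For each $i\in\Z/m\Z$ take a \emph{strand} $E_i$: a segment labeled $\bar u_i$, running from
vertex $\nu_i$ of the hub of $i-1$ to vertex $-\nu_i$ of the hub of $i$.
\end{enumerate}
The strands arriving at the hub of a cycle $B$ are indexed by $B$, and those leaving it by $B+1$.
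Both sets are transversals, so these $2p$ strands are attached at distinct vertices. Each strand
begins and ends with $b$. Hence $Y$ is folded, and its vertices have valence at most $3$.

The block $w_i$ labels a path from the center of the hub of $i-1$, across $E_i$, to the center of
the hub of $i$. Since $i$ and $\pi(i)$ have the same hub, this path can be followed either by
$w_{i+1}$ or by $w_{\tau(i)}$. So $r$ and $r'$ both label loops in $Y$, and each loop crosses every
strand exactly once, in the forward direction. Let $Z$ be the 2-complex obtained by attaching a
disk to $Y$ along each of the two loops.

We need three properties of this complex.

\begin{lemma}[Surface]\label{lemma:surface}
The complex $Z$ is homotopy equivalent to a closed orientable surface of genus $(m-q)/2$. Its
fundamental class is the difference of the two disks.
\end{lemma}
\begin{proof}
Collapsing each hub to a point is a homotopy equivalence. The result consists of two $m$-gons,
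each with one side for every $E_i$, glued along corresponding sides. In the link of the vertex
coming from a cycle $B$, the end of $E_i$ (for $i\in B$) is joined by a corner of $r'$ to the start
of $E_{\pi(i)+1}$, which is joined by a corner of $r$ to the end of $E_{\pi(i)}$. So the link is a
single circle, and we have a closed surface. The difference of the two faces is a cycle, so the
surface is orientable. Its Euler characteristic is $q-m+2$.
\end{proof}

\begin{lemma}[Few paths]\label{lemma:few_paths}
Let $\W(Y)$ be the set of labels of reduced paths in $Y$ of length at most $n$. Then
$|\W(Y)|\le e^{O(n/\log n)}$.
\end{lemma}
\begin{proof}
A reduced path is determined by its first edge, its length, and a binary choice at each trivalent
vertex that it passes. Each visit to a hub meets at most $2p$ trivalent vertices, and between
visits the path crosses a whole strand, of length at least $\lambda$. Since $Y$ has $O(n)$ edges,
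there are $O(n^2\,2^{2p(n/\lambda+1)})$ paths.
\end{proof}

\begin{lemma}[Unique reading]\label{lemma:unique_reading}
Let $h:=3\max_i|w_i|=O(\log n)$. Suppose a word $w$ of length $h$ occurs in one of the four cyclic
words $r^{\pm1}$, $(r')^{\pm1}$. Then $w$ labels only one path in $Y$, and it occurs only once in
these four words altogether.
\end{lemma}
\begin{proof}
Inverting $w$ if necessary, we may assume that it occurs in $r$ or $r'$. Then it contains two
consecutive blocks $w_iw_j$, and in particular it contains $a^pu_i$. In $Y$ the word $a^p$ can be
read only inside a hub. From a hub, the letter $b$ can be read only by entering a strand at its
start. If we go on to read $u_i$, that strand is $E_i$, because the names are distinct. Since $Y$ is
folded, just one path is labeled $w$. It crosses $E_i$ forwards, and the next strand it crosses
is $E_j$.

Every occurrence of $w$ in one of the four words traces out this path. The loops $r^{-1}$ and
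$(r')^{-1}$ never cross a strand forwards. The loops $r$ and $r'$ each cross $E_i$ once, and continue
to $E_{i+1}$ and $E_{\tau(i)}$ respectively. These strands differ because $\pi(i)\ne i$. So there is
only one occurrence.
\end{proof}

\section{Random groups}\label{section:random_groups}

Fix $0<D<1/2$, and put
$$\epsilon:=(1-2D)/4,\qquad\text{so that}\qquad 1-2(D+\epsilon)=2\epsilon .$$
Let $G$ be a random group at density $D$ and length $n$, and let $X$ be its presentation complex. We say
that an event is \emph{very likely} if it has probability $1-O(e^{-cn})$ for some $c>0$.

The number of cyclically reduced words of length $n$ lies between $\mu^n/2$ and $2\mu^n$.
In \cite{Calegari_Walker} the relators are sampled as cyclic words. This makes no difference: the
two distributions agree once proper powers are excluded, and in either case some relator is a
proper power with probability $O(n^2\mu^{(D-1/2)n})$.

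\subsection{Matchings}

One estimate will control all the diagrams that we meet.

\begin{definition}
Let $R$ be a family of relators and $\W$ a set of words. A \emph{matching} consists of $f\ge 1$
polygons with $n$ sides, each labeled by a member of $R$ (repeats are allowed), and a collection of
edge-disjoint oriented segments in their boundaries. Some segments are grouped into \emph{pairs}
with equal labels. The others are \emph{pinned}, and their labels must lie in $\W$.

The \emph{weight} of the matching is the number of pinned edges plus the number of pairs of edges. The
matching is \emph{reduced} if no two paired edges occupy the same position in the same relator.
\end{definition}

\begin{lemma}[Matchings are light]\label{lemma:matching}
For each $K$ there is a constant $A$ with the following property. Let $\W$ be a fixed set of words, and let
$R$ be a family of at most $\mu^{Dn}$ independent random relators of length $n\ge 2$. Then with
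probability at least $1-(n+|\W|)^A\mu^{-\epsilon n}$, every reduced matching with $f\le K$ polygons and
at most $6K$ segments has weight less than $(D+\epsilon)nf$.
\end{lemma}
\begin{proof}
The \emph{pattern} of a matching records which polygons carry the same relator, the positions,
orientations and pairing of the segments, and the labels of the pinned segments. The number of
patterns is at most a power of $n+|\W|$ depending only on $K$. So it suffices to show that a fixed
reduced pattern of weight at least $(D+\epsilon)nf$ is realized with probability at most
$4^K\mu^{-\epsilon n}$.

Suppose the pattern calls for $t$ relators, the $j$th appearing on $f_j$ polygons, where
$f_1\ge\dots\ge f_t$. Order their letters by relator and then by position. A pinned edge prescribes
the value of a letter. A pair of edges prescribes a letter in terms of an earlier one, which is
strictly earlier because the pattern is reduced. Let $d_j$ be the number of letters of the $j$th relator
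that are prescribed. Each of them is prescribed at most $f_j$ times, so the weight is at most
$\sum_j f_jd_j$. Writing $s_j:=\sum_{i\le j}(d_i-Dn)$ and $f_{t+1}:=0$, we obtain
$$\sum_j (f_j-f_{j+1})\,s_j=\sum_j f_j\,(d_j-Dn)\ge\epsilon nf .$$
The coefficients on the left are nonnegative and sum to $f_1\le f$. Hence $s_j\ge\epsilon n$ for
some $j$.

Given the first $i-1$ relators, at most $2\mu^{n-d_i}$ reduced words obey the prescriptions for the
$i$th, so a random relator obeys them with probability at most $4\mu^{-d_i}$. There are at most
$\mu^{jDn}$ ways to choose $j$ distinct members of $R$. So the first $j$ relators can be found with
probability at most $4^j\mu^{-s_j}\le 4^K\mu^{-\epsilon n}$.
\end{proof}

The basic geometry of $G$ follows. We include the deduction to make the probability explicit. Let
$K_0$ and $C$ be the constants of Theorem~\ref{theorem:local_global} for our $\epsilon$.

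\begin{corollary}[Gromov, Ollivier]\label{corollary:geometry}
It is very likely that every reduced diagram satisfies $|\partial\Delta|\ge\epsilon n|\Delta|$, that
the Cayley graph of $G$ is $Cn$-hyperbolic, and that $X$ is aspherical.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lemma:matching} to all the relators, with $K=K_0$ and $\W$ empty. The interior arcs
of a reduced disk diagram $\Delta$ define a reduced matching of weight
$(n|\Delta|-|\partial\Delta|)/2$. So $|\partial\Delta|\ge 2\epsilon n|\Delta|$ whenever
$|\Delta|\le K_0$, and Theorem~\ref{theorem:local_global} gives the first two claims. A reduced
spherical diagram, slit open along an edge, would be a reduced diagram with at least one face and
boundary length $2$. This is impossible once $\epsilon n>2$.
\end{proof}

\subsection{Shortcuts}

Suppose that two of the relators are a block word $r$ and a shuffle $r'$ of it. Call these two
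relators \emph{special}, and the rest \emph{ordinary}; we use the same terms for faces of diagrams.
The labels define a map $Z\to X$, where $Z$ is the complex of \S~\ref{subsection:spine}. Let
$\widetilde Y$ be the 1-skeleton of the universal cover $\widetilde Z$, with its path metric. It is
a folded graph, since it covers $Y$.

\begin{definition}
A \emph{shortcut} is a pair $(\gamma,v)$, where $\gamma$ is an edge path in $\widetilde Y$, and $v$ is
a word that equals the label of $\gamma$ in $G$ and whose length is less than the distance in
$\widetilde Y$ between the endpoints of $\gamma$. Its \emph{area} is the area of the word
$\gamma v^{-1}$.
\end{definition}

\begin{lemma}[No small shortcut]\label{lemma:no_shortcut}
Fix $K$ and $p$, and let $n$ be large. Suppose that the conclusion of Lemma~\ref{lemma:matching} holds
for the family of ordinary relators and the set $\W(Y)$. Then there is no shortcut of area at most $K$.
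\end{lemma}
\begin{proof}
Suppose there is one. Among the shortcuts of least area, choose $(\gamma,v)$ with $|\gamma|+|v|$
least. Let $\Delta$ be a diagram of least area for $\gamma v^{-1}$; it is reduced, and $|\Delta|\le K$.
The path $\gamma$ is reduced, since a backtrack could be deleted. Its label is therefore not freely
equal to the shorter word $v$, so $|\Delta|\ge1$.

\smallskip
\emph{Step 1: $\Delta$ is a disk.} Otherwise the boundary circuit visits some vertex twice. This
splits $\Delta$ into two diagrams with shorter boundaries. We show that one of them is bounded by a
shortcut, contrary to minimality.
\begin{itemize}
\item If both visits lie on $v$, delete the part of $v$ between them.
\item If both lie on $\gamma$, let $\gamma'$ be the part of $\gamma$ between them. If $\gamma'$ is closed
in $\widetilde Y$, delete it. If not, then $\gamma'$ and the empty word form a shortcut.
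\item If one lies on each, they divide $\gamma=\gamma_1\gamma_2$ and $v=v_1v_2$. By the triangle
inequality, $(\gamma_1,v_1)$ or $(\gamma_2,v_2)$ is a shortcut.
\end{itemize}
Mark the endpoints of $\gamma$, and cut the 1-skeleton of $\Delta$ into at most $3K$ arcs.

\smallskip
\emph{Step 2: an arc with a special face on one side, and a special face or $\gamma$ on the other, has
length less than $h$.} Suppose instead that the arc has a subpath of length $h$, with label $w$. If there
are special faces on both sides, then by Lemma~\ref{lemma:unique_reading} the two sides give the same
occurrence of $w$ in the same relator, and $\Delta$ is not reduced.

If the subpath lies on $\gamma$, then by the same lemma its image in $Y$ is the corresponding part of
the loop $r^{\pm1}$ or $(r')^{\pm1}$. So this part of $\gamma$ runs along a 2-cell of $\widetilde Z$,
just as it runs along the special face of $\Delta$. Reroute $\gamma$ around the other side of the
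2-cell, and remove the face and the interior of the subpath from $\Delta$. The endpoints of $\gamma$ are
unchanged, so we obtain a shortcut of smaller area. This is a contradiction.

\smallskip
\emph{Step 3: counting edges.} Among the arcs that do not lie on $v$, let $P$ be the total length of
those that border an ordinary face, and $Q$ the total length of the rest. By Step~2, $Q\le 3Kh$.

The arcs counted by $P$ define a reduced matching of the ordinary faces, if there are any. An arc with
ordinary faces on both sides gives a pair of segments. An arc with a special face or $\gamma$ on its other
side gives a pinned segment, since its label lies in $\W(Y)$. The weight of this matching is $P$, so
$P\le(D+\epsilon)n|\Delta|$ by hypothesis.

The diagram has $P+Q+|v|$ edges. Counting their sides gives
$n|\Delta|+|\gamma|+|v|=2(P+Q+|v|)$, and hence
$$|v|-|\gamma|=n|\Delta|-2P-2Q\ \ge\ 2\epsilon n|\Delta|-6Kh .$$
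Since $|\Delta|\ge 1$ and $h=O(\log n)$, the right side is positive for large $n$. But $|v|<|\gamma|$ by
the definition of a shortcut.
\end{proof}

\subsection{Surfaces in random groups}

It remains to find the special relators and put the pieces together.

\begin{theorem}[Surfaces in random groups]\label{theorem:main}
Fix $k\ge 2$ and $0<D<1/2$. There is $c>0$ so that, with probability $1-O(e^{-cn})$, a random
group at density $D$ and length $n$ is hyperbolic and contains at least $e^{cn}$ pairwise
nonconjugate quasiconvex subgroups, each isomorphic to the fundamental group of a closed
orientable surface of genus between $2$ and $n/(2\log_\mu n)$. The classes of these surfaces
in $H_2(G;\Z)$ are linearly independent.
\end{theorem}
\begin{proof}
Fix an odd integer $p>8/\min(D,\epsilon)$, and put $K:=\lceil 20C/\epsilon\rceil$,
$M:=\lceil\mu^{n/p}\rceil$ and $N:=\lceil\mu^{3n/p}\rceil$. Call the first $2MN$ relators the
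\emph{pool}. This makes sense for large $n$, because $2MN\le 8\mu^{4n/p}$ and $4/p<D$. Divide the pool
into $2M$ batches of $N$ relators.

A batch misses a given set of at least $\mu^{(1-2/p)n}$ cyclically reduced words with probability at most
$$\big(1-\tfrac12\mu^{-2n/p}\big)^N\le\exp\big(-\tfrac12\mu^{n/p}\big).$$
The batches are independent. So by Lemma~\ref{lemma:many_shuffles} it is very likely that, for every
$t\le M$, batch $2t-1$ contains a block word and batch $2t$ contains a shuffle of the first such word. This
gives $M$ disjoint pairs $(r,r')$ of relators.

Next fix two indices $i\ne j$ in the pool, and condition on values of $r_i$ and $r_j$ for which $r_j$ is a
shuffle of $r_i$. Then $Y$ is fixed, while the other relators remain independent and uniform. By
Lemmas~\ref{lemma:few_paths} and~\ref{lemma:matching}, the hypothesis of
Lemma~\ref{lemma:no_shortcut} fails with conditional probability at most $\mu^{-\epsilon n+o(n)}$,
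uniformly in $r_i$ and $r_j$. There are $O(\mu^{8n/p})$ pairs of indices, and $8/p<\epsilon$. So it is very
likely that the hypothesis holds for all such pairs in the pool, and in particular for our $M$ pairs.

Assume that these two events occur, along with the conclusions of Corollary~\ref{corollary:geometry}, and
put $\delta:=Cn$. Take one of the $M$ pairs, with its complex $Z$. Let $\gamma$ be a geodesic edge path in
$\widetilde Y$ of length at most $10\delta$. If its image in the Cayley graph were not geodesic, there
would be a shortcut $(\gamma,v)$ with $|\gamma|+|v|\le 20Cn$. Its area would be at most
$20C/\epsilon\le K$, contradicting Lemma~\ref{lemma:no_shortcut}. So by
Theorem~\ref{theorem:local_geodesic} every geodesic in $\widetilde Y$ maps to a
$(13/5,2\delta)$-quasigeodesic. Thus the equivariant map from $\widetilde Y$ to the Cayley graph is a
quasi-isometric embedding, and $\pi_1(Z)\to G$ has finite kernel and quasiconvex image.

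By Lemma~\ref{lemma:surface}, $\pi_1(Z)$ is the fundamental group of a closed orientable surface of genus
$(m-q)/2$. This genus tends to infinity with $n$, and is at most $n/(2\lambda)\le n/(2\log_\mu n)$. A
surface group is torsion-free, so the kernel is trivial.

Finally, $X$ is aspherical and 2-dimensional, so $H_2(G;\Z)=H_2(X;\Z)$ is a subgroup of the free abelian
group on the relators. The surface built from $(r,r')$ represents $[r]-[r']$. Our $M$ pairs are disjoint,
so these classes are linearly independent. Conjugate subgroups have the same image in $H_2(G;\Z)$, so the
$M\ge\mu^{n/p}$ surface subgroups are pairwise nonconjugate.
\end{proof}

\end{document}
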